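# Critical Scaling and Unavoidable Defects in the Spherical Grasshopper Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

A sphere is coloured black and white, with antipodal points coloured oppositely. A grasshopper lands at random and jumps an angle $\theta$ in a random direction. Let $P^*(\theta)$ be the optimal probability that it stays on the same colour. Simulations have found small domains near $\theta=\pi/2$ and stripes near $\theta=\pi$. This paper proves scaling laws for both regimes.

Near $\pi/2$, the excess $P^*(\theta)-\frac12$ has exact order $|\theta-\pi/2|^{1/2}$. For $\theta=\pi-\delta$ with $\delta$ small,
$$\tfrac23-C\delta^2\log(1/\delta)\le P^*(\pi-\delta)\le\tfrac23-c\delta^2 ,$$
with constants $c,C>0$. Every optimal colouring is locally close to stripes of mean width $\frac{\sqrt3}{2}\delta$, outside $O(\log(1/\delta))$ caps of radius $\delta$. No colouring is free of defects.

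## 1 Introduction

### 1.1 Bell inequalities

Suppose two observers measure the spins of a singlet along random axes at angle $\theta$. A local hidden-variable model with perfect anticorrelation on equal axes is a mixture of antipodal colourings. A colouring with success probability $P$ gives the correlation $1-2P$. Bounds on $P$ are therefore Bell inequalities, as Kent and Pitalúa-García observed [2].

### 1.2 The Grasshopper Problem

Goulko and Kent [3] studied the problem in the plane. On the sphere, a hemisphere is optimal for $0<\theta\le\pi/2$ exactly when $\pi/\theta$ is an integer [2,4]. Van Breugel [1] found three regimes by simulated annealing: cogwheels, a critical regime around $\pi/2$, and a regime of cogs and stripes. Llamas, Chistikov, Kent, Paterson and Goulko [5,6] refined these computations and interpreted them through spherical harmonics. They also reported defects in the stripes as $\theta\to\pi$. These descriptions of the optimal colourings rest on numerical optimisation.

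The value $2/3$ is not new. As an upper bound it comes from equilateral triangles [2], and in the plane it is attained by strips of width $\sqrt3/2$ [7]. Jelínek, Kynčl, Stolař and Valla [8] showed that polygonal colourings of the plane avoiding the unit equilateral triangle are "zebra-like". A measurable version of this fact is needed here as a tool. Related planar work by Bernshteyn and Kaul is announced in [9].

The contribution of this paper is on the sphere. It determines the exponents of $P^*$ at $\pi/2$ and at $\pi$, and the local shape of all optimal colourings near $\pi$.

Section 2 states the problem. Section 3 links small spherical jumps to the plane. Section 4 proves the two theorems, and Section 5 discusses what remains open. The planar tool is proved in the Appendix.

## 2 Problem statement

### 2.1 Formal problem statement

A *colouring* is a measurable map $f:\mathbb S^2\to\{\pm1\}$. It is *antipodal* if $f(-x)=-f(x)$ almost everywhere. Let $P_f(\theta)$ be the probability that $f(x)=f(y)$, for a uniformly random pair at angular distance $\theta$. Put
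$$P^*(\theta)=\sup\{P_f(\theta): f\text{ antipodal}\}.$$
Below, $c$ and $C$ denote positive constants that may change from line to line.

### 2.2 Preliminary analytic results

Let $\tau_\delta(f)$ be the probability that a random, positively oriented equilateral triangle of side $\delta$ is monochromatic. Every other triangle has exactly two bichromatic edges. So for antipodal $f$,
$$P_f(\pi-\delta)=1-P_f(\delta)=\tfrac23\big(1-\tau_\delta(f)\big).\tag{1}$$

Let $A_\theta$ average a function over circles of radius $\theta$. Its eigenvalue on spherical harmonics of degree $l$ is $L_l(\cos\theta)$, where $L_l$ is the Legendre polynomial. Let $a_l$ be the fraction of $\|f\|_2^2$ in degree $l$. For antipodal $f$ (see [6]),
$$P_f(\theta)=\tfrac12+\tfrac12\sum_{l\text{ odd}}a_lL_l(\cos\theta).\tag{2}$$

We use the standard estimates [10, Theorems 7.3.3 and 8.21.2]
$$|L_l(\cos\theta)|\le\sqrt{\frac{2}{\pi l\sin\theta}},\qquad 0\le1-L_l(\cos\theta)\le l^2\theta^2,\tag{3}$$
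$$L_l(\cos\theta)=\sqrt{\frac2{\pi l\sin\theta}}\cos\Big((l+\tfrac12)\theta-\tfrac\pi4\Big)+O(l^{-3/2}).\tag{4}$$
The second bound in (3) follows from $|L_l'|\le l(l+1)/2$ on $[-1,1]$. The error in (4) is uniform on compact subsets of $(0,\pi)$.

## 3 Analytic set-up

### 3.1 Rescaling

Identify the plane with $\mathbb C$, and write $\zeta=e^{i\pi/3}$ and $\omega=\zeta^2$. Let $\mathcal B$ be the unit ball of real $L^\infty(\mathbb C)$ with the weak-* topology. It is compact and metrisable.

A function $g\in\mathcal B$ is a *ground state* if
$$1+g(a)g(b)+g(b)g(c)+g(c)g(a)=0\tag{5}$$
for almost every unit triangle $a,\ b=a+e^{i\varphi},\ c=a+\zeta e^{i\varphi}$. The left side is nonnegative. For values $\pm1$ it is four times the indicator that the triangle is monochromatic.

Given $p\in\mathbb S^2$ and an oriented orthonormal frame at $p$, the *blow-up* of $f$ at scale $\delta$ is $z\mapsto f(\exp_p(\delta z))$ for $|z|<1/\delta$, extended by zero. Let $\tau_\delta(f;p,L)$ be the probability that the random triangle is monochromatic and has its first vertex within $L\delta$ of $p$.

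**Lemma 1.** Let $g_n$ be a blow-up of $f_n$ at $p_n$ and scale $\delta_n\to0$. Suppose that $g_n\to g$ in $\mathcal B$, and that $\delta_n^{-2}\tau_{\delta_n}(f_n;p_n,L)\to0$ for every $L$. Then $g$ is a ground state. Also, any limit of ground states in $\mathcal B$ is a ground state.

**Proof.** Integrate the left side of (5) against a continuous, compactly supported weight $\psi(a)\ge0$. For $g_n$, use spherical triangles and rescaled area. It suffices to show that these integrals converge to the planar integral for $g$.

An oriented edge determines its triangle. Hence each nonconstant term is an integral over pairs of points, with a continuous weight that converges uniformly in the rescaled coordinates. Approximate the limiting weight uniformly by sums of products $\psi_1(x)\psi_2(y)$. It remains to prove convergence of $\langle\psi_1g_n,A_{\delta_n}(\psi_2g_n)\rangle$.

Let $S$ average over caps of radius $\eta\delta_n$. By (3), the operator norm on $L^2$ satisfies
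$$\|A_{\delta_n}(1-S)\|\le C\sup_{l\ge1}(l\delta_n)^{-1/2}\min\{1,(l\eta\delta_n)^2\}\le C\sqrt\eta .$$
The same bound holds in the plane, where the multiplier is the Bessel function $J_0$. For fixed $\eta$, weak-* convergence makes $S(\psi_2g_n)$ converge uniformly to the planar disc average of $\psi_2g$. So the pairing converges when $A_{\delta_n}$ is replaced by $A_{\delta_n}S$. Now let $\eta\to0$.

The last assertion follows from the same argument carried out in the plane. ∎

### 3.2 Stripe patterns

Take a unit vector $v$ and a $1$-periodic function $h$ with Lipschitz constant at most $1/\sqrt3$. The curves
$$\Gamma_k=\{v(t+ih(t)):t\in\mathbb R\}+k\zeta v,\qquad k\in\mathbb Z,$$
are disjoint, because $h$ oscillates by at most $1/(2\sqrt3)$. Colour the regions between them alternately. We call the result a *stripe pattern with axis $\pm v$*. Its stripes have mean width $\sqrt3/2$ and may carry cogs of period $1$.

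The set $\mathcal S$ of stripe patterns is compact in $L^1_{\rm loc}$, and hence in $\mathcal B$, by the Arzelà–Ascoli theorem.

The only unit periods of a stripe pattern are $\pm v$. Indeed, a period maps $\Gamma_0$ to some $\Gamma_k$ with $k$ even, so its component perpendicular to $v$ is $k\sqrt3/2$. For a unit vector this forces $k=0$. Periods pass to limits, so $q(g)=v^2$ is a continuous function on $\mathcal S$.

**Proposition 2.** Every ground state agrees almost everywhere with a stripe pattern.

This is the measurable version of the stripe structure in [8]. It is proved in the Appendix.

### 3.3 Defects

For $r,\eta>0$ let
$$\mathcal U(r,\eta)=\Big\{u\in\mathcal B:\ \int_{|z|<r}|u-g|<\eta\text{ for some }g\in\mathcal S\Big\}.$$
This set is open in $\mathcal B$, since $|u-g|=1-ug$. It is also rotation invariant. Call $p$ an *$(r,\eta)$-defect* of $f$ at scale $\delta$ if the blow-ups at $p$ lie outside $\mathcal U(r,\eta)$.

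**Lemma 3.** For all $r,\eta>0$ there are $L,c,\delta_0>0$ with the following property. If $\delta<\delta_0$, every $(r,\eta)$-defect $p$ of any colouring satisfies $\tau_\delta(f;p,L)\ge c\delta^2$.

**Proof.** Otherwise take counterexamples with $L=n$ and $c=\delta_0=1/n$. A subsequence of their blow-ups converges to some $g\notin\mathcal U(r,\eta)$. By Lemma 1 and Proposition 2, $g\in\mathcal S$. This is a contradiction. ∎

**Lemma 4.** There are $r_0,\eta_0>0$ such that every colouring has an $(r_0,\eta_0)$-defect at every scale $\delta<1$.

**Proof.** Extend $q$ continuously to $\mathcal B$ by Tietze's theorem. Write $u_\beta(z)=u(e^{i\beta}z)$ and set
$$Q(u)=\frac1{2\pi}\int_0^{2\pi}e^{2i\beta}q(u_\beta)\,d\beta .$$
Then $Q$ is continuous, $Q=q$ on $\mathcal S$, and $Q(u_\beta)=e^{-2i\beta}Q(u)$.

If $u_n\in\mathcal U(n,1/n)$, every limit point of $(u_n)$ lies in $\mathcal S$, where $|Q|=1$. So $Q$ has no zero on $\mathcal U(r_0,\eta_0)$ for suitable $r_0,\eta_0$.

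The oriented frames on the sphere form $SO(3)$, and the blow-up depends continuously on the frame. If there were no defect, $Q$ would give a continuous map $SO(3)\to\mathbb C\setminus\{0\}$. Turning a frame once about its base point gives a loop whose image has winding number $-2$. This is impossible, since $\pi_1(SO(3))$ is finite. ∎

## 4 Results

### 4.1 Critical regime

Let $\kappa=\max_{t>0}|\sin t|/\sqrt t\approx0.851$.

**Theorem 5.** As $\varepsilon\to0$ from either side,
$$\frac2\pi\cdot\frac{\kappa}{\sqrt{2\pi}}-o(1)\ \le\ \frac{P^*(\frac\pi2+\varepsilon)-\frac12}{\sqrt{|\varepsilon|}}\ \le\ \frac{\kappa}{\sqrt{2\pi}}+o(1).$$
The two constants are approximately $0.216$ and $0.340$.

Moreover, for each $b>0$ there is $b'>0$ with the following property for all small $\varepsilon\ne0$. If $f$ is antipodal and $P_f(\frac\pi2+\varepsilon)\ge\frac12+b\sqrt{|\varepsilon|}$, then the degrees with $b'\le l|\varepsilon|\le1/b'$ carry total weight $\sum a_l\ge b'$.

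**Proof.** Put $\theta=\pi/2+\varepsilon$ and $t=l|\varepsilon|$. Uniformly in odd $l$,
$$L_l(\cos\theta)=(-1)^{(l+1)/2}\operatorname{sgn}(\varepsilon)\sqrt{\frac{2|\varepsilon|}\pi}\,\frac{\sin t}{\sqrt t}+O(|\varepsilon|^{3/4}).\tag{6}$$
For $l>|\varepsilon|^{-1/2}$ this follows from (4). For smaller $l$, use $(1-x^2)L_l'=l(L_{l-1}-xL_l)$ and (3) to get $|L_l'|\le C\sqrt l$ on $[-\frac12,\frac12]$. Since $L_l(0)=0$, both $L_l(\cos\theta)$ and the main term are then $O(\sqrt l\,|\varepsilon|)=O(|\varepsilon|^{3/4})$.

The upper bound follows from (2) and (6). The last assertion follows too, because $|\sin t|/\sqrt t\le\min(t^{1/2},t^{-1/2})$.

For the lower bound we use Gaussian rounding, as in [11]. Let $t_*$ attain $\kappa$. The sign in (6) alternates along odd $l$, so we can choose an odd $l=t_*/|\varepsilon|+O(1)$ with
$$L_l(\cos\theta)=(\kappa+o(1))\sqrt{2|\varepsilon|/\pi}.$$
Let $G$ be the centred Gaussian spherical harmonic of degree $l$ with covariance $L_l(x\cdot y)$. Then $\operatorname{sgn}G$ is almost surely an antipodal colouring. By the arcsine formula for Gaussian signs, its expected success probability is $\frac12+\frac1\pi\arcsin L_l(\cos\theta)$. Some realisation does at least this well. ∎

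Thus a fixed share of every optimal colouring oscillates at wavelengths comparable to $|\theta-\pi/2|$. This quantifies the shrinking domains seen in [1].

### 4.2 Cogs and stripes regime

**Theorem 6.** There are $c,C>0$ such that the following hold for all sufficiently small $\delta$.

1. Every colouring, antipodal or not, satisfies $\tau_\delta(f)\ge c\delta^2$.
2. The optimal probability satisfies
$$\tfrac23-C\delta^2\log(1/\delta)\le P^*(\pi-\delta)\le\tfrac23-c\delta^2 .$$
3. Fix $r,\eta>0$, and let $\delta$ be small in terms of them. Suppose $f$ is antipodal and $P_f(\pi-\delta)\ge P^*(\pi-\delta)-\delta^2$. Then the $(r,\eta)$-defects of $f$ at scale $\delta$ can be covered by $C_{r,\eta}\log(1/\delta)$ caps of radius $\delta$.

**Proof.** *Part 1.* Lemma 4 supplies a defect, and Lemma 3 shows that it contributes at least $c\delta^2$. By (1), this also proves the upper bound in part 2.

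*Lower bound in part 2.* Let $n$ be an even integer nearest to $2\pi/(\sqrt3\delta)$, and let $w=\pi/n$. Colour a point of colatitude $\psi$ by $(-1)^{\lfloor\psi/w\rfloor}$. This colouring is antipodal because $n$ is even. Also $\delta/w=2/\sqrt3+O(\delta)$.

Consider a triangle whose first vertex has $\sin\psi\ge10\delta$, and put $\xi=\delta/\sin\psi$. Its angles are $\pi/3+O(\delta^2)$, and the Hessian of colatitude is $O(1/\sin\psi)$. In units of $w$, its three colatitudes are therefore
$$t,\qquad t+\tfrac2{\sqrt3}\cos\varphi+O(\xi),\qquad t+\tfrac2{\sqrt3}\cos(\varphi+\tfrac\pi3)+O(\xi).$$
Here $t=\psi/w$, and the orientation $\varphi$ is uniform.

Let $\beta\in[0,\pi/6]$ be the distance from $\varphi$ to $\pi/2+(\pi/3)\mathbb Z$. Arrange the three numbers in increasing order. Up to $O(\xi)$, their two gaps are $\frac2{\sqrt3}\sin\beta$ and $\frac2{\sqrt3}\sin(\frac\pi3-\beta)$, and their range is $\frac2{\sqrt3}\sin(\frac\pi3+\beta)$. So each gap is at most $1-c\beta+O(\xi)$, while the range is at least $1+c\beta-O(\xi)$.

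A monochromatic triangle either lies in one band or has a gap containing a whole band. In both cases $\beta=O(\xi)$. The three numbers are then congruent modulo $1$ up to $O(\xi)$. In both cases one of them, and hence $t$, is within $O(\xi)$ of an integer.

Within each band, these two conditions have joint probability $O(\xi^2)$. The excluded polar caps have area $O(\delta^2)$. Hence
$$\tau_\delta(f)\le C\delta^2+C\int_{\sin\psi\ge10\delta}\frac{\delta^2}{\sin^2\psi}\,\sin\psi\,d\psi\le C\delta^2\log(1/\delta).$$
Now apply (1).

*Part 3.* By (1) and part 2, $\tau_\delta(f)\le C\delta^2\log(1/\delta)$. Take $L$ from Lemma 3, and choose a maximal $2L\delta$-separated set of defects. The open caps of radius $L\delta$ about these points are disjoint, and each contributes at least $c_{r,\eta}\delta^2$ to $\tau_\delta(f)$. So there are $O_{r,\eta}(\log(1/\delta))$ of them. The caps of twice this radius cover all defects, and each is covered by $O(L^2)$ caps of radius $\delta$. ∎

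## 5 Discussion and outlook

By (1), Theorem 6 is a Bell inequality. A local model with perfect anticorrelation on equal axes has correlation at most $\frac13-c\delta^2$ at a small angle $\delta$. The exponent $2$ cannot be lowered.

Several questions remain open.

- The bounds in Theorem 6 differ by a logarithm. In the construction it comes from the bending of stripes around the poles, and we have not shown that this cost is necessary.
- The constant $c$ comes from compactness and is not explicit.
- Part 3 allows cogs on the stripes, but does not decide whether optimal colourings have them.
- The constants in Theorem 5 differ by a factor $\pi/2$.

The cogwheel regime is not treated here.

## 6 Conclusion

The optimal success probability has a square-root cusp at $\pi/2$, and equals $\frac23-(\pi-\theta)^{2+o(1)}$ as $\theta\to\pi$. Near $\pi$, every optimal colouring is locally striped outside a set of area $O(\delta^2\log(1/\delta))$. The topology of the sphere prevents it from being striped everywhere.

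## References

1. B. van Breugel, *The Spherical Grasshopper Problem*, arXiv:2307.05359.
2. A. Kent, D. Pitalúa-García, *Bloch-sphere colorings and Bell inequalities*, Phys. Rev. A 90 (2014), 062124.
3. O. Goulko, A. Kent, *The grasshopper problem*, Proc. R. Soc. A 473 (2017), 20170494.
4. D. Chistikov, O. Goulko, A. Kent, M. Paterson, *Globe-hopping*, Proc. R. Soc. A 476 (2020), 20200038.
5. D. Llamas, D. Chistikov, A. Kent, M. Paterson, O. Goulko, *Optimal Local Simulations of a Quantum Singlet*, arXiv:2504.20953.
6. D. Llamas, D. Chistikov, A. Kent, M. Paterson, O. Goulko, *The Grasshopper Problem on the Sphere*, arXiv:2603.08579.
7. T. Bourgeat, M. Heinrich, P. Melotti, J.-M. Robert, *A probabilistic Hadwiger–Nelson problem*, arXiv:1501.02441.
8. V. Jelínek, J. Kynčl, R. Stolař, T. Valla, *Monochromatic triangles in two-colored plane*, arXiv:math/0701940.
9. T. Rauch-Müller, A. Sagdeev, *Monochromatic or rainbow triangles in the triangular lattice*, arXiv:2611.13066.
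10. G. Szegő, *Orthogonal Polynomials*, 4th ed., AMS, 1975.
11. M. Goemans, D. Williamson, J. ACM 42 (1995), 1115–1145.
12. K. Falconer, J. Combin. Theory A 31 (1981), 184–189.
13. H. Blöte, H. Hilhorst, J. Phys. A 15 (1982), L631.
14. S. Kakutani, Ann. of Math. 43 (1942), 739–741.

## Appendix: Planar ground states

We prove Proposition 2. Fix a ground state $g$. Here "triangle" means a unit equilateral triangle, and $\Lambda=\mathbb Z+\mathbb Z\zeta$.

Density points are used in the spirit of Falconer [12]. The height functions adapt those of the triangular Ising antiferromagnet [13], using a winding argument like Kakutani's [14]. The final counting of colour changes on a circle follows the idea of [8].

### A.1 Open colour classes

**Lemma A1.** We have $|g|=1$ almost everywhere. The plane splits into open sets $\Omega_+,\Omega_-$ and a closed null set $K$, with $g=\pm1$ almost everywhere on $\Omega_\pm$. Each point of $K$ lies in the closure of both open sets. Furthermore:

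(a) If two vertices of a triangle lie in $\Omega_s$, the third lies in $\Omega_{-s}$.

(b) There are no triangles $abc$ and $dbc$ with $b,c\in K$, $a\in\Omega_+$ and $d\in\Omega_-$.

**Proof.** The left side of (5) equals $\frac12\prod(1+g)+\frac12\prod(1-g)$. So almost every triangle has a vertex of value $1$ and a vertex of value $-1$.

Let $X$ be the set of $a$ such that
$$g(a+e^{i\varphi})=-g(a+\zeta e^{i\varphi})\in\{\pm1\}$$
for almost every $\varphi$. It contains almost every point where $|g|<1$. We first show that $X$ is null.

Suppose instead that $0$ is a density point of $X$. By continuity of translation in $L^1_{\rm loc}$, the displayed relation holds for each fixed $\varphi$ and almost every $a\in X$. Thus
$$g(b+\omega e^{i\varphi})=g(b+\omega^2e^{i\varphi})=-g(b)\quad\text{for almost every }b\in X+e^{i\varphi}.$$
Fix $\varphi$ and a small $r$. Every $y$ with $|y|\le2r$ has the form
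$$y=\omega(e^{i\varphi_1}-e^{i\varphi})+\omega^2(e^{i\varphi_2}-e^{i\varphi}),\qquad|\varphi_j-\varphi|\le Cr .$$
Four applications of the relation give $g(b+y)=g(b)$ on the disc $D(e^{i\varphi},r)$, outside a set of area $o(r^2)$. This is uniform in $y$ and $\varphi$.

The mean $\mu(\varphi)$ of $g$ on that disc therefore satisfies $|\mu|=1-o(1)$. But $\mu$ is continuous and $\mu(\varphi+\pi/3)=-\mu(\varphi)+o(1)$, a contradiction.

Hence $X$ is null and $|g|=1$ almost everywhere. Moreover, for almost every $z$, a random triangle at $z$ has both other vertices coloured $-g(z)$ with positive probability.

Given $z$, choose a random triangle $zbc$, and then independent random triangles $bb'b''$ and $cc'c''$. Let $H_s^g(z)$ be the probability that $b',b'',c',c''$ all have colour $s$. By the preceding paragraph and (5), for almost every $z$,
$$H_s^g(z)>0\iff g(z)=s.$$
Each of these four points differs from $z$ by a sum of two independent uniform unit vectors. That sum has an integrable, compactly supported density. So $H_s^g(z)$ is jointly continuous in $z$ and in the colouring $g\in L^1_{\rm loc}$.

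Let $\Omega_s$ be the largest open set on which $g=s$ almost everywhere. It contains $\{H_s^g>0\}$, so the complement $K$ of $\Omega_+\cup\Omega_-$ is null. By maximality, every neighbourhood of a point of $K$ meets both sets. Translating a triangle slightly gives (a).

Suppose (b) fails. By (a), a unit pair $b',c'$ near $b,c$ cannot lie in a single $\Omega_s$. If exactly one of its points were in $K$, a small translation would put both in a single $\Omega_s$. So $b'\in K$ if and only if $c'\in K$. Hence $K$ contains $c+e^{i\alpha}-e^{i\beta}$ for all $\alpha,\beta$ near $\arg(b-c)$. These points have positive area, a contradiction. ∎

Put $\Omega=\Omega_+\cup\Omega_-$, and redefine $g$ to equal $s$ everywhere on $\Omega_s$.

### A.2 Lattices in the boundary

**Lemma A2.** The set $\Phi$ of angles $\varphi$ such that $K$ contains a lattice $x_\varphi+e^{i\varphi}\Lambda$ is finite modulo $\pi/3$.

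**Proof.** Suppose not. We claim that, given $d_1,\dots,d_k\in\mathbb C$ and $r>0$, there is $y$ such that $K$ meets every disc $D(y+d_j,r)$.

Take a continuous, nonzero, $\Lambda$-periodic function $\psi\ge0$ supported within distance $r$ of $\Lambda$. We choose $\varphi_j\in\Phi$ successively so that
$$\Psi_j(y)=\prod_{\nu\le j}\psi\big(e^{-i\varphi_\nu}(y+d_\nu-x_{\varphi_\nu})\big)$$
has positive mean over the plane.

To do so, approximate $\Psi_{j-1}$ and $\psi$ uniformly by trigonometric polynomials. For all but finitely many rotations of the second polynomial, no two nonzero frequencies cancel. The mean of the product is then the product of the means, whatever the translation. So a suitable $\varphi_j$ exists. Any $y$ with $\Psi_k(y)>0$ proves the claim.

There are thus translates $g_n$ of $g$ whose boundary sets meet every disc of radius $1/n$ centred in $D(0,n)$. By Lemma 1, a subsequence converges to a ground state $g_\infty$. Since $|g_\infty|=1$, it converges in $L^1_{\rm loc}$.

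The function $H_+^{g_\infty}$ is positive somewhere. By joint continuity, $H_+^{g_n}>0$ on a fixed disc for large $n$ in the subsequence. This disc misses the boundary set of $g_n$, a contradiction. ∎

Enlarge $\Phi$ by adding $(\pi/3)\mathbb Z$.

### A.3 Height functions

**Lemma A3.** Let $I$ be a component of $\mathbb R\setminus\Phi$. There are a locally constant function $N:\Omega\to\mathbb Z$ with $(-1)^N=g$, and even integers $m_0,m_1,m_2$, such that
$$N(x+\omega^je^{i\varphi})-N(x)=m_j+\mathbf 1\{g(x+\omega^je^{i\varphi})\ne g(x)\}\tag{7}$$
whenever $\varphi\in\bar I$ and both points lie in $\Omega$. Also, $|N(x)-N(x')|\le1$ for sufficiently close $x,x'\in\Omega$.

**Proof.** A *placement* $\gamma=(x,\varphi)\in\mathbb C\times\mathbb R$ sends $u\in\Lambda$ to $\gamma u=x+e^{i\varphi}u$. Let $\rho$ be the signed distance to $K$, positive on $\Omega_+$. Label the lattice by $\chi(k+l\zeta)=\omega^{k-l}$, so that each lattice triangle $T$ carries all three labels. Define
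$$F_T(\gamma)=\sum_{u\in T}\chi(u)\rho(\gamma u).$$
This vanishes only when the three values of $\rho$ agree. By (a), its zero set is $S_T=\{\gamma:\gamma T\subset K\}$, which is closed and nowhere dense.

*Step 1: two angle bounds.*

(i) If $u\in T$ and $\gamma u\in\Omega_s$, then $F_T(\gamma)$ makes an angle less than $2\pi/3$ with $s\chi(u)$. Otherwise $s\rho$ would attain its minimum over the triangle at $\gamma u$, making the triangle monochromatic.

(ii) Let $T,T'$ share the edge $uu'$, and let $\gamma\notin S_T\cup S_{T'}$. Then the segment from $F_T(\gamma)$ to $F_{T'}(\gamma)$ avoids $0$. If $\gamma u\in\Omega_s$, it avoids the whole ray $-s\chi(u)[0,\infty)$.

To prove (ii), note that the two unshared vertices have the same label. A point of the segment arises by giving that label a coefficient $t$ between their two values of $\rho$.

If $\gamma u\in\Omega_s$, this point lies on the ray only when $st=s\rho(\gamma u')\ge s\rho(\gamma u)>0$. But then (a) puts both unshared vertices in $\Omega_{-s}$, so $st<0$. The case $\gamma u'\in\Omega$ is symmetric. If both shared vertices lie in $K$, a zero requires the unshared vertices to have opposite colours, contrary to (b).

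*Step 2: paths can avoid $S_T$.* Rotations about the three vertices of $T$ give local coordinates on the space of placements. So two nearby placements are joined by three small successive rotations, one about each vertex. As $K$ is null, for almost every such pair all three centres of rotation lie in $\Omega$. The joining path then avoids $S_T$.

By choosing generic intermediate placements, we can perturb any path or loop off $S_T$, keeping endpoints that lie outside it. In particular, removing finitely many sets $S_T$ from a connected open set leaves it connected.

*Step 3: continuous arguments.* Let $W=\mathbb C\times I$. Each placement in $W$ sends some lattice point into $\Omega$. So it has a ball $U$ around it on which some $F_T$ has a continuous argument.

Suppose $F_T$ has a continuous argument on $U\setminus S_T$, and $T'$ is adjacent to $T$. Perturb any loop in $U\setminus S_{T'}$ off $S_T$. By (ii), $F_{T'}$ has the same winding number on it as $F_T$, namely zero. By induction, every $F_T$ has a continuous argument on $U\setminus S_T$.

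On overlaps of balls these arguments differ by constants, by Step 2. Since $W$ is simply connected, they can be adjusted to give a continuous argument $\vartheta_T$ of $F_T$ on $W\setminus S_T$.

*Step 4: heights.* For $u\in T$ and $\gamma u\in\Omega$, let $h_{T,u}$ be the argument of $g(\gamma u)\chi(u)$ lying within $2\pi/3$ of $\vartheta_T(\gamma)$. It exists by (i) and is locally constant. Rotating about $\gamma u$ within $W$ shows that it depends only on the point $\gamma u$.

Let $T,T'$ be adjacent and contain $u$. Subtract from $\vartheta_{T'}-\vartheta_T$ the angle swept along the segment in (ii). The result is a continuous multiple of $2\pi$ on the connected set $W\setminus(S_T\cup S_{T'})$, so it is constant. By (ii), it equals $h_{T',u}-h_{T,u}$.

Also $F_{T+u}(x,\varphi)=\chi(u)F_T(x+e^{i\varphi}u,\varphi)$ for every $u\in\Lambda$. Together these facts show that all the $h_{T,u}$, as functions on $\Omega$, differ by constants. Fix a triangle $T_0\ni0$ and write $h_{T_0,0}=-\pi N$. Then $(-1)^N=g$.

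Now let $T$ contain $0$ and $u=\omega^j$, so that $\chi(u)=\omega$. At a given placement, $|h_{T,u}-h_{T,0}|<4\pi/3$. This difference is therefore $2\pi/3$ if the two colours agree, and $-\pi/3$ if they differ. This gives (7) with constants $m_j$, which are even by parity. It extends to $\bar I$ because $N$ is locally constant.

Finally, summing (7) around a triangle gives $m_0+m_1+m_2=-2$. Every sufficiently short vector $x'-x$ can be written as $\sum_j\omega^je^{i\varphi_j}$ with all $\varphi_j\in I$. Translate this three-step path slightly so that its vertices lie in $\Omega$. Then (7) gives $N(x')-N(x)\le-2+3=1$. The reverse bound follows by symmetry. ∎

If $N$ works for $I$, then $-N$ works for $I+\pi/3$. Choose the functions $N_I$ so that $N_{I+\pi/3}=-N_I$.

Near $a\in K$, the function $N_I$ takes exactly two consecutive values. So, for $\varphi\in I$, we can write
$$N_I=\text{const}+\tfrac12\sigma(a,\varphi)\,g\quad\text{near }a,\qquad\sigma(a,\varphi)=\pm1 .$$
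The sign $\sigma$ is locally constant in $a\in K$, and $\sigma(a,\varphi+\pi/3)=-\sigma(a,\varphi)$. Applying (7) to points of both colours near $a$ gives
$$g(a+e^{i\varphi})=\sigma(a,\varphi)\quad\text{if }\varphi\notin\Phi\text{ and }a+e^{i\varphi}\in\Omega.\tag{8}$$

### A.4 Switches

Call a unit vector $v$ a *switch* at $a\in K$, with sign $s$, if $\sigma(a,\cdot)$ jumps from $-s$ to $s$ at $\arg v$. Each point of $K$ has a finite, nonempty set of switches. They come in classes $\{\zeta^kv\}$ of six, and consecutive switches around the circle have opposite signs.

Let $\mathcal C_a$ be the set of vectors $d$ with $\partial_dg\ge0$ near $a$, in the sense of distributions. It is a convex cone. It is not the whole plane, because $g$ is nonconstant near $a$.

**Lemma A4.** Let $v$ be a switch at $a$ with sign $s$. Then $a+v\Lambda\subset K$. There is $\lambda=\pm1$ with $g(x+v)=\lambda g(x)$ for almost all $x$ near $a$. The vector $s\lambda iv$ lies in $\mathcal C_a$, and its negative does not.

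**Proof.** Let $N_-$ and $N_+$ belong to the intervals just before and just after $\arg v$. Put $M=(N_+-N_-)/2$.

Near a point where $v$ is a switch with sign $s'$, we have $M=\text{const}+s'g/2$ and $N_\pm=\text{const}\pm M$. Near any other point, $M$ is constant. By (7) at $\varphi=\arg v$, each difference $M(x+\omega^jv)-M(x)$ is constant. So $v$ is a switch at every point of $a+v\Lambda$. If its sign at $a+v$ is $s'$, then $g(x+v)=ss'g(x)$ near $a$. Put $\lambda=ss'$.

For almost every $x$ near $a$ and small $t\ge0$, subtracting two instances of (7) gives
$$\lambda\big(N_+(x+ve^{it})-N_+(x+v)\big)\ge0.$$
For small $t\le0$ the same holds with $N_-$. Express both through $M$ and translate by $-v$. For small $t$ of either sign we obtain
$$s\lambda\,t\,\big(g(x+v(e^{it}-1))-g(x)\big)\ge0.\tag{9}$$
Dividing by $t^2$ and letting $t\to0$ gives $s\lambda iv\in\mathcal C_a$.

If the opposite vector also lay in $\mathcal C_a$, then $g$ would be locally invariant along $iv$. The bracket in (9) would be even in $t$, and so would vanish. Then $g$ would be locally invariant along $v$ too, hence constant near $a$. This is impossible. ∎

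**Lemma A5.** Each $a\in K$ has exactly one class of switches. For one member $v$ of this class, $K$ is near $a$ a graph over $\mathbb Rv$ with Lipschitz constant at most $1/\sqrt3$. This $v$ is locally constant on $K$.

**Proof.** Consider a class $\zeta^kv$, with signs $(-1)^ks$ and multipliers $\lambda_k$. Lemma A4 gives vectors
$$d_k=(-1)^ks\lambda_k\,i\zeta^kv\in\mathcal C_a,\qquad-d_k\notin\mathcal C_a .$$
Hence $\lambda_{k+3}=\lambda_k$. Two consecutive multipliers cannot both be $1$, by (a). They cannot all be $-1$, since then $-d_0=d_2+d_4\in\mathcal C_a$.

So exactly one member of the class has multiplier $1$ and sign $1$. Call it the *axis* of the class, and rename it $v$. Then $\mathcal C_a$ contains $iv$, $i\zeta v$ and $i\zeta^{-1}v$.

The cone $\mathcal C_a$ lies in a closed half-plane. For every axis $v$, the vector $iv$ is therefore within $\pi/6$ of the inner normal of that half-plane. So all axes lie in one closed arc $J$ of length $\pi/3$.

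A switch in the interior of $J$ is the only member of its class in $J$, so it is an axis. If there were two axes, every switch from one to the other along $J$ would have sign $1$. This contradicts alternation, so the class is unique.

Near $a$, the colouring is nondecreasing in every direction within $\pi/3$ of $iv$. Each nearby point of $K$ thus has $\Omega_+$ in the open cone above it and $\Omega_-$ in the open cone below it. This gives the Lipschitz graph. The axis is locally constant because $\sigma$ is. ∎

### A.5 Proof of Proposition 2

The set $K$ is closed and nonempty. By Lemma A5, each of its components is a Lipschitz graph over the whole line spanned by its axis.

Take a component $\Gamma$ and rotate so that its axis is $1$. Let $a\in\Gamma$, and let $\Gamma'$ be any component with axis $\pm1$. The height of $a+e^{i\varphi}$ above $\Gamma'$ is strictly increasing for $|\varphi|\le\pi/3$, since $\cos\varphi>|\sin\varphi|/\sqrt3$ in the interior of this interval.

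If this height vanishes at an interior angle $\varphi$, the colour on the circle changes there. By (8), $e^{i\varphi}$ is then a switch at $a$. Hence
$$\text{the arc }\{a+e^{i\varphi}:|\varphi|<\pi/3\}\text{ can meet }\Gamma'\text{ only at }a+1.\tag{10}$$

This arc starts below $\Gamma$ and ends above it. So $a+1\in\Gamma$ for every $a\in\Gamma$, and $\Gamma$ is $1$-periodic. Likewise, every component is periodic under its own axis. Two periodic graphs with nonparallel axes would intersect, so all axes are $\pm1$.

By Lemma A4, the curves $\Gamma_k=\Gamma+k\zeta$ lie in $K$, and hence are components. Suppose another component lay between $\Gamma_k$ and $\Gamma_{k+1}$. For $a\in\Gamma_k$, it would meet the open arc from $a+1\in\Gamma_k$ to $a+\zeta\in\Gamma_{k+1}$. This contradicts (10), applied at $a$.

Thus $K=\bigcup_k\Gamma_k$. The colour changes across each curve, so $g$ is a stripe pattern. ∎
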